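\documentclass[aps,twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Locating the Mott Lobe Tip from the Ground State of an Open Chain without Logarithmic Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how ground-state estimates of the first Mott lobe tip of the Bose-Hubbard chain depend on the number of sites $L$. The steepest point of the quantum depletion, which approaches the tip in small systems, does not converge to it. It escapes to $t/U\simeq(\ln L)^2/72\pi^2$, and the local feature it leaves behind converges only as $1/\ln^2L$. We then construct an estimator from the ratio of the pair correlation to the parity string correlation. An emergent SU(2) symmetry cancels the logarithmic corrections to this ratio at the tip to all orders. Up to a fixed power of $\ln L$, the error is $1/L$ for hard walls and $1/L^2$ for a sine-squared envelope. No excited state, twisted boundary condition, or fitting parameter is needed. The derivation uses the standard sine-Gordon description of the transition, with all symmetry-allowed lattice corrections included. We check the mechanism on a truncated boson chain where it is exact at every size.
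\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Optical lattices and matrix product state simulations both deal with short chains that have ends. This matters most at the tip of a Mott lobe. In one dimension the tip is a Berezinskii-Kosterlitz-Thouless (BKT) point, where finite-size corrections decay only as powers of $1/\ln L$.

Carr \emph{et al.}~\cite{carr} studied this mesoscopic regime in open Bose-Hubbard chains. They tracked extrema of ground-state measures at unit filling for up to 40 sites. The slope of the quantum depletion and the fidelity susceptibility appeared to approach the tip fastest. Later work indicates that the fidelity peak remains inside the Mott phase~\cite{lacki,cincio}. Other estimates, which place the tip near $t/U=0.30$, use correlation exponents~\cite{kuhner,ejima}, number fluctuations~\cite{rachel}, gap scaling~\cite{carrasquilla}, or fits to the BKT flow~\cite{thamm}. These methods neglect the logarithms or model them to finite order, so their asymptotic bias is a power of $1/\ln L$.

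Level spectroscopy removes the logarithms completely~\cite{nomura,nk,ueda}. It rests on the hidden SU(2) symmetry of the BKT separatrix~\cite{halpern}. In the form due to Nomura and Kitazawa~\cite{nk}, the gap for adding two particles to a ring is compared with the energy of a $\pi$ twist. This requires a ring and several sectors of its spectrum.

We show that algebraic convergence can be obtained from the ground state of an open chain alone. The symmetry and its multiplets are those of Refs.~\cite{nomura,nk}. The new step is to represent the twist by the parity string~\cite{berg}, an equal-time observable accessible to quantum gas microscopes~\cite{endres}. We then bound the effects of the walls and of the missing particle-hole symmetry. Our results are derived within the low-energy field theory. They are not mathematical theorems about the lattice model, and we report no simulations.

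Section~\ref{sec:models} introduces the model, the measures, and the field theory. Section~\ref{sec:results} treats the depletion and then derives the error of the new estimator. Section~\ref{sec:compare} compares it with earlier estimators and with an exact lattice identity. Section~\ref{sec:conclusion} concludes.

\section{Models, Measures, and Methods}
\label{sec:models}

We consider $N=L$ bosons with Hamiltonian
\begin{align}
H={}&-t\sum_{j=1}^{L-1}f(j)\,(b_j^\dagger b_{j+1}+\mathrm{h.c.})\nonumber\\
&+\sum_{j=1}^{L}f(j-\tfrac12)\Big[\tfrac U2 n_j(n_j-1)-\mu n_j\Big].
\label{eqn:H}
\end{align}
\emph{Hard walls} means $f=1$. This is the chain of Ref.~\cite{carr}, and $\mu$ then plays no role. \emph{Smooth walls} means the sine-square deformation $f(x)=\sin^2(\pi x/L)$~\cite{ssd}, with $\mu$ adjusted so that $\langle n_{L/2}\rangle=1$. We write $g=t/U$, denote the tip by $g_c$, and set $\delta=g-g_c$. The notation $\tO(\cdot)$ means $O(\cdot)$ up to a fixed power of $\ln L$.

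The depletion is $D=1-\lambda_1/L$, where $\lambda_1$ is the largest eigenvalue of $\langle b_i^\dagger b_j\rangle$. For even $L$ and $r$, and $i=(L-r)/2$, the pair and parity correlations are
\begin{align}
P(r)&=\langle (b_i^\dagger)^2\, b_{i+r}^2\rangle,\\
\Pi(r)&=\Big\langle\prod_{j=i+1}^{i+r}(-1)^{n_j-1}\Big\rangle .
\end{align}
Our new measure is
\be
X=\ln\frac{R(2r)}{R(r)},\qquad R(r)=\frac{P(r)}{\Pi(r)} .
\label{eqn:X}
\ee
For hard walls we take $r$ to be the even integer nearest $\sqrt L$. For smooth walls we take $r=L/4$, with $L$ a multiple of 8. The estimate $g_L$ is the largest zero of $X$ in any fixed interval that has $g_c$ in its interior.

We make one assumption, which is the usual one for this transition~\cite{giamarchi}. At long distances the chain is a Luttinger liquid,
\be
H_0=\frac{v}{2\pi}\int dx\,\big[K(\partial_x\theta)^2+K^{-1}(\partial_x\phi)^2\big],
\ee
perturbed by all local operators that symmetry allows, and the tip is a generic BKT point of this theory. The field $e^{i(p\phi+q\theta)}$ has dimension $p^2K/4+q^2/4K$.

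Up to nonuniversal amplitudes and terms of higher dimension,
\begin{gather}
b_j\sim e^{i\theta},\qquad b_j^2\sim e^{2i\theta},\qquad n_j-1\simeq-\partial_x\phi/\pi,\nonumber\\
\prod_{l\le j}(-1)^{n_l-1}\sim\cos\phi .
\label{eqn:dictionary}
\end{gather}
The origin of $\phi$ is placed at a minimum of the umklapp potential. The string is then $\cos\phi$ rather than $\sin\phi$, because it has definite reflection parity and is ordered in the Mott phase~\cite{berg}.

The tip has $K=2$. There $J^\pm\sim e^{\pm i(2\theta+\phi)}$ and $\bar J^\pm\sim e^{\pm i(2\theta-\phi)}$ are chiral SU(2) currents. Including the marginal couplings gives~\cite{gs,nk}
\be
H=H_0-\frac{v}{2\pi}\int dx\,\big[y_\parallel J^z\bar J^z+y_\perp(J^x\bar J^x+J^y\bar J^y)\big].
\label{eqn:JJ}
\ee
Here $H_0$ is taken at $K=2$. The first coupling shifts $K$ to $2+y_\parallel$, and the second term is $y_\perp\cos2\phi$ with $y_\perp>0$. With $\ell$ the logarithm of the length scale,
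\be
\frac{dy_\parallel}{d\ell}=-y_\perp^2+O(y^3),\quad
\frac{dy_\perp}{d\ell}=-y_\parallel y_\perp+O(y^3).
\label{eqn:RG}
\ee
At large $\ell$ we parametrize the invariant of the flow as
\be
y_\parallel^2-y_\perp^2\simeq\pi^2\delta/b^2 ,
\label{eqn:invariant}
\ee
where $b$ is a nonuniversal constant. For $\delta<0$ and $\omega=\pi\sqrt{|\delta|}/b$, the solution is
\be
y_\parallel=\omega\cot\omega\ell,\qquad y_\perp=\omega/\sin\omega\ell .
\label{eqn:solution}
\ee
The correlation length therefore obeys $\ln\xi\simeq b/\sqrt{|\delta|}$.

A hard wall pins $\phi$. Define $d(x)=(2L/\pi)|\sin(\pi x/2L)|$. The Gaussian correlators on the open chain are~\cite{cazalilla}
\begin{align}
\langle e^{-iq\theta(x)}e^{iq\theta(x')}\rangle&=\left[\frac{\sqrt{d(2x)d(2x')}}{d(x-x')d(x+x')}\right]^{q^2/2K},\label{eqn:theta}\\
\langle e^{i\phi(x)}e^{\mp i\phi(x')}\rangle&=\frac{e^{i[\bar\phi(x)\mp\bar\phi(x')]}}{[d(2x)d(2x')]^{K/4}}\left[\frac{d(x+x')}{d(x-x')}\right]^{\pm K/2}.\label{eqn:phi}
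\end{align}
At $N=L$ the mean field is $\bar\phi(x)=\alpha(1-2x/L)$, where $\alpha=O(1)$ is the boundary phase.

\section{Finite-Size Estimates of the Tip}
\label{sec:results}

\subsection{Quantum Depletion}
\label{ssec:depletion}

Take hard walls and $g>g_c$, and put $\eta=1/2K$. Rescaling $x$ by $L$ in Eq.~(\ref{eqn:theta}) with $q=1$ gives
\be
1-D\simeq A\,\Lambda(\eta)\,L^{-\eta}.
\label{eqn:fraction}
\ee
Here $A$ is the bulk amplitude of $\langle b_i^\dagger b_j\rangle$, and $\Lambda$ is the largest eigenvalue of the kernel
\be
\left[\frac{\pi\sqrt{\sin\pi w\,\sin\pi w'}}{|\cos\pi w-\cos\pi w'|}\right]^\eta
\ee
on $[0,1]$. At each fixed $g>g_c$, the slope $|\partial_gD|$ thus vanishes as $L^{-\eta}\ln L$. It is larger when $g$ grows with $L$.

For large $g$, the Bogoliubov theory of quasicondensates~\cite{mora} gives $K=\pi\sqrt{2g}+O(1)$ and $\ln A=\eta[\ln\xi_h+O(1)]$. The healing length is $\xi_h=\sqrt{2g}$. Since $\Lambda=1+O(\eta)$, for $L\gg\xi_h$ we have
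\be
1-D=e^{-z},\qquad z=\eta\,[\ln(L/\xi_h)+O(1)].
\ee
When $z$ is of order one, this implies $g\simeq\ln^2L/8\pi^2z^2$ and $\partial_gz\simeq-z/2g$. Both relations have relative corrections $O(\ln\ln L/\ln L)$. Hence
\be
|\partial_gD|\simeq\frac{4\pi^2}{\ln^2L}\,z^3e^{-z}.
\label{eqn:slope}
\ee
The maximum is at $z=3$, that is, at
\be
g\simeq\frac{\ln^2L}{72\pi^2},\qquad D\to1-e^{-3}.
\label{eqn:runaway}
\ee
For $\xi_h\gtrsim L$ the depletion and its slope are smaller by powers of $L$.

It remains to examine the tip itself. There $\eta(\ell)=\frac14-\frac18y_\parallel$, and Eq.~(\ref{eqn:RG}) gives $y_\parallel=-d\ln y_\perp/d\ell$. Integrating,
\be
1-D\propto L^{-1/4}\,y_\perp(\ln L)^{-1/8}.
\ee
Near the end of the flow in Eq.~(\ref{eqn:solution}), finite-size scaling gives $1-D=L^{-1/4}\Phi(w)$ with $w=\ln(\xi/L)$. For large positive $w$ the last equation gives $\Phi\propto w^{1/8}$. For large negative $w$ we have $\lambda_1\propto\xi^{3/4}$, so $\Phi\propto e^{3w/4}$.

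Thus $\Phi'$ vanishes at both ends and peaks at $w=O(1)$. Using $\partial_g\ln\xi\simeq\ln^3\xi/2b^2$, we find a local maximum of the slope at
\be
g_c-g\simeq b^2/\ln^2L,\qquad |\partial_gD|\sim L^{-1/4}\ln^3L .
\label{eqn:local}
\ee
A shift of this form is known for the thermal BKT transition~\cite{cr}. Deeper in the lobe the slope is $O(1/L)$.

The height in Eq.~(\ref{eqn:local}) is negligible compared with that in Eq.~(\ref{eqn:slope}). The steepest point of the depletion is therefore given by Eq.~(\ref{eqn:runaway}), and it diverges. At that point $K\simeq\frac16\ln L$, which exceeds 2 only for $L\gtrsim e^{12}$. This leading-order estimate suggests why the two maxima are not resolved at 40 sites, where a single feature seems to converge.

\subsection{Cancellation of the Logarithms}
\label{ssec:cancel}

We now turn to $X$, first for the marginal theory (\ref{eqn:JJ}) on the infinite line. Put
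\be
u=y_\parallel-y_\perp .
\ee
At $u=0$ the interaction is $\mathbf J\cdot\bar{\mathbf J}$, which is SU(2) invariant. We use a regularization that respects this symmetry, such as point splitting. The line $u=0$ is then invariant under the full flow, and
\be
du/d\ell=u\,[y_\perp+O(y^2)].
\ee
So $u$ never changes sign. Trajectories with $u>0$ end on the superfluid fixed line, and those with $u<0$ run to strong coupling. The tip is exactly $u=0$.

The fields $e^{\pm2i\theta}$ and $e^{\pm i\phi}$ are products of a left-moving and a right-moving doublet. To first order their dimensions are shifted by
\be
-y_\parallel S^z\bar S^z-y_\perp(S^x\bar S^x+S^y\bar S^y),
\ee
where $\mathbf S$ and $\bar{\mathbf S}$ are the two spins $1/2$. This gives~\cite{gs,nk}
\begin{align}
\Delta[e^{\pm2i\theta}]&=\tfrac12-\tfrac14y_\parallel,\nonumber\\
\Delta[\cos\phi]&=\tfrac12+\tfrac14y_\parallel-\tfrac12y_\perp,\label{eqn:dims}\\
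\Delta[\sin\phi]&=\tfrac12+\tfrac14y_\parallel+\tfrac12y_\perp.\nonumber
\end{align}
The triplet is $(\cos2\theta,\sin2\theta,\cos\phi)$, and $\sin\phi$ is the singlet. By Eq.~(\ref{eqn:dictionary}), \emph{the pair operator and the end of the parity string belong to the same triplet}. At $u=0$ the symmetry gives
\be
\langle e^{-2i\theta(x)}e^{2i\theta(x')}\rangle=2\langle\cos\phi(x)\cos\phi(x')\rangle
\label{eqn:su2}
\ee
to all orders in the marginal coupling. Each of $P$ and $\Pi$ behaves as $r^{-1}\sqrt{\ln r}$ times an infinite logarithmic series, and the two series are identical.

Away from the tip, the Callan-Symanzik equation gives
\be
\ln R(r)=\mathrm{const}+\int^{\ln r}\!\gamma\,d\ell+F(y_\parallel,y_\perp).
\ee
Here $\gamma=2\Delta[\cos\phi]-2\Delta[e^{2i\theta}]$, and $F$ is evaluated at the running couplings. Both $\gamma$ and $F$ vanish identically at $u=0$, by Eq.~(\ref{eqn:su2}). Equation~(\ref{eqn:dims}) then shows that $\gamma=u[1+O(y)]$, while $dF/d\ell=O(uy)$. Therefore
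\be
X=c\,u(\ln r)\,[1+O(y)]+\varepsilon,\qquad c=\ln2 .
\label{eqn:master}
\ee
The remainder $\varepsilon$ collects everything omitted from the marginal theory on the infinite line.

For $|\delta|\ln^2r\ll1$ we have $y_\parallel+y_\perp\simeq2/\ln r$. Equation~(\ref{eqn:invariant}) then gives
\be
u\simeq\frac{\pi^2}{2b^2}\,\delta\ln r .
\ee
For larger positive $\delta$, $u$ is at least of order $\min(\delta\ln r,\sqrt\delta)$. Farther into the superfluid, $X$ tends to $c\,(K/2-2/K)>0$. Thus $X$ changes sign close to the tip and has no zero beyond that neighborhood, so
\be
|g_L-g_c|=O\big(|\varepsilon|/\ln r\big).
\label{eqn:error}
\ee
The remaining task is to bound $\varepsilon$.

\subsection{Lattice Corrections}
\label{ssec:lattice}

The Bose-Hubbard chain has no particle-hole symmetry, so it contains operators of dimension 3. These could give $\varepsilon\sim1/r$. A selection rule prevents this.

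Reflection acts as $\phi(x)\to-\phi(-x)$ and $\theta(x)\to\theta(-x)$. Time reversal is antiunitary and sends $\theta\to-\theta$. The theory (\ref{eqn:JJ}), unlike the lattice model, is also invariant under
\be
\mathcal C:(\phi,\theta)\to(-\phi,-\theta).
\ee

A number-conserving local operator is a product of spatial derivatives of $\phi$ and $\theta$ with one factor $\cos2p\phi$ or $\sin2p\phi$. Let it contain $m$ derivatives, $m_\theta$ factors of $\theta$, and $m_\phi$ factors of $\phi$, where a sine counts as one such factor. Its dimension at $K=2$ is $\Delta=m+2p^2$.

For a term in the Hamiltonian, time reversal requires $m_\theta$ to be even. Reflection requires $m+m_\phi$ to be even. Consequently
\be
\mathcal C=(-1)^{m_\phi+m_\theta}=(-1)^m=(-1)^\Delta .
\label{eqn:rule}
\ee
The only term of dimension 1 is $\partial_x\phi$, which is fixed by the density. Dimension 2 gives the velocity and the two marginal couplings. All terms of dimension 3 are odd under $\mathcal C$, and the next even terms have dimension 4.

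The same symmetries constrain the omitted terms in Eq.~(\ref{eqn:dictionary}). The only ones with a single extra derivative are $\partial_x\phi\,e^{2i\theta}$ and $\partial_x\phi\cos\phi$. Each contains one extra $\mathcal C$-odd factor. All others exceed the leading dimension by at least 2.

The leading expression for $\Pi$ is even under $\mathcal C$. So is that for $P$, because the ground state is real and $P$ is unchanged by $b\leftrightarrow b^\dagger$. Odd corrections must therefore occur in pairs, and each costs a factor $1/r$. Even corrections cost $1/r^2$.

The marginal flow changes these estimates only by powers of the logarithm. Indeed, an irrelevant coupling obeys $dh/d\ell=[2-\Delta+O(y)]h$ with $y\simeq1/\ell$. On the infinite line we conclude that
\be
\varepsilon=\tO(r^{-2}).
\label{eqn:bulk}
\ee

\subsection{Hard Walls}
\label{ssec:hard}

Generic walls break the SU(2) symmetry. This can be seen explicitly at $y_\parallel=y_\perp=0$. Put $x,x'=(L\mp r)/2$ and $\vartheta=\pi r/2L$ in Eqs.~(\ref{eqn:theta}) and (\ref{eqn:phi}). Then
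\be
P\propto\cot\vartheta,\qquad
\Pi\propto\frac{\cos(4\alpha\vartheta/\pi)+\sin^2\vartheta}{\sin\vartheta\cos\vartheta}.
\ee
Their ratio is
\begin{align}
R&\propto\frac{\cos^2\vartheta}{\cos(4\alpha\vartheta/\pi)+\sin^2\vartheta}\nonumber\\
&=1-\Big(\frac{\pi^2}{2}-2\alpha^2\Big)\frac{r^2}{L^2}+\cdots .
\label{eqn:wall}
\end{align}
As a check, $R$ is exactly constant at $\alpha=\pm\pi/2$, where the walls pin the singlet $\sin\phi$. For general $\alpha$ we need $r\ll L$.

To include all the perturbations, we expand the product of the two insertions in local operators $O$ at the center of the chain. An operator of dimension $\Delta$ has $\langle O\rangle=\tO(L^{-\Delta})$. If it is $\mathcal C$-even, it gives a relative correction $\tO[(r/L)^\Delta]$. The leading such terms have $\Delta=2$, as in Eq.~(\ref{eqn:wall}).

If $O$ is $\mathcal C$-odd, its coefficient requires one odd lattice correction, which costs a further factor $1/r$. The leading case is $O=\partial_x\phi$. It describes the $O(1/L)$ shift of the central density caused by the walls, and it contributes $r^{-1}(r/L)=1/L$.

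Finally, the two sites in $P$ are off center by half a lattice spacing. By reflection symmetry this matters only at order $L^{-2}$. Combining these terms with Eq.~(\ref{eqn:bulk}),
\be
\varepsilon=\tO\Big(\frac1{r^2}+\frac1L+\frac{r^2}{L^2}\Big).
\ee
The choice $r\simeq\sqrt L$ balances all three. Equation~(\ref{eqn:error}) gives
\be
\boxed{\;g_L-g_c=\tO(L^{-1})\quad\text{(hard walls).}\;}
\label{eqn:hard}
\ee

\subsection{Smooth Walls}
\label{ssec:smooth}

The envelope allows $r$ to be of order $L$. At leading order it multiplies the Hamiltonian density in Eq.~(\ref{eqn:JJ}) by $f(x)$. At $u=0$ that density is SU(2) invariant at each point, so the envelope preserves the symmetry. It also moves the walls far away in the travel-time coordinate
\be
s=\int_{L/2}^x\frac{dx'}{f(x')}=-\frac L\pi\cot\frac{\pi x}{L}.
\ee
The measured points have $|s|=O(L)$, whereas the end sites have $|s|\sim L^2$.

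On the infinite $s$ line, a field of dimension $\Delta$ has the correlator
\be
\big[\sqrt{f(x)f(x')}\,|s-s'|\big]^{-2\Delta}=\Big|\frac L\pi\sin\frac{\pi(x-x')}{L}\Big|^{-2\Delta}.
\ee
This is the known equivalence to a ring~\cite{ssd}. Hence Eq.~(\ref{eqn:master}) still holds, with $c=\ln[\sin(\pi/2)/\sin(\pi/4)]=\frac12\ln2$.

The lattice now also generates terms containing derivatives of $f$, such as $f'\sin2\phi$. We count each such derivative in both $m$ and $\Delta$. The argument leading to Eq.~(\ref{eqn:rule}) is then unchanged, and there is no new term of dimension 2.

We must first check the chemical potential. Let $\delta\mu$ be its deviation from the bulk value, $\kappa$ the compressibility, and $\nu$ the Lagrange multiplier for $N=L$. At distance $x$ from the nearer end,
\be
\langle n\rangle-1=\kappa\,[\delta\mu-\nu/f(x)]+\tO(x^{-2}).
\ee
The last term comes from the odd operators of dimension 3. The condition at the center gives $\delta\mu-\nu=\tO(L^{-2})$. The constraint on the total number gives $L\,\delta\mu-\nu\sum_jf(j-\frac12)^{-1}=\tO(1)$, and this sum is of order $L^2$. Thus $\delta\mu$ and $\nu$ are both $\tO(L^{-2})$. The density perturbation at distance $x$ has dimensionless strength $\tO(1/x)$, the same as the other odd terms.

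Now divide each half of the chain into $O(\ln L)$ intervals $[x,2x]$. In such an interval, odd perturbations have dimensionless strength $\tO(x^{-1})$ and even ones have $\tO(x^{-2})$. The walls are the case $x\sim1$, with strength of order one.

For $x\ll L$ the interval lies at $|s|\sim L^2/x$. It affects the measured region through the expectation values of local operators there. An operator of dimension $\Delta$ carries a factor $(L/|s|)^\Delta\sim(x/L)^\Delta$. The lowest nontrivial dimension is 1 for odd operators and 2 for even ones. The two kinds of contribution are therefore
\begin{align}
\text{odd:}&\quad x^{-1}(x/L)=L^{-1},\nonumber\\
\text{even:}&\quad x^{-2}(x/L)^2=L^{-2}.
\end{align}
The same orders hold for $x\sim L$, by Sec.~\ref{ssec:lattice}.

As before, odd contributions enter $P$ and $\Pi$ only in pairs. Summing over the intervals adds only logarithms. Hence $\varepsilon=\tO(L^{-2})$, and
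\be
\boxed{\;g_L-g_c=\tO(L^{-2})\quad\text{(smooth walls).}\;}
\label{eqn:smooth}
\ee

\section{Key Comparisons}
\label{sec:compare}

\subsection{Logarithmic vs.\ Algebraic Estimators}

The common criterion that the finite-size Luttinger parameter equal 2 corresponds to $y_\parallel(\ln L)=0$. By Eq.~(\ref{eqn:solution}), its bias is $g_c-g\simeq b^2/4\ln^2L$. This is the same order as Eq.~(\ref{eqn:local}). Fitting a truncated flow improves the power of $1/\ln L$, but leaves the next term of the series uncanceled.

Table~\ref{tab:rates} collects the rates. Reducing a $1/\ln^2L$ error fourfold requires squaring $L$. With Eq.~(\ref{eqn:smooth}) it requires, asymptotically, only doubling $L$. Our best exponent equals that of level spectroscopy on a ring and does not exceed it. The improvement is that it is reached with equal-time ground-state data from an open chain.

\begin{table}[t]
\caption{\label{tab:rates}Asymptotic error of estimates of the tip.}
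\begin{ruledtabular}
\begin{tabular}{lll}
Estimator & Input & Error\\
\hline
Steepest depletion & ground state & diverges\\
Local slope maximum & ground state & $1/\ln^2L$\\
$K(L)=2$ & ground state & $1/\ln^2L$\\
Level crossing~\cite{nk} & ring spectra & $\tO(L^{-2})$\\
$X=0$, hard walls & ground state & $\tO(L^{-1})$\\
$X=0$, smooth walls & ground state & $\tO(L^{-2})$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Field Theory vs.\ Exact Lattice Symmetry}

There is one boson chain in which the cancellation can be checked without field theory. Allow at most two bosons per site, set $B=|0\rangle\langle1|+|1\rangle\langle2|$, and take
\be
H'=-\sum_jt_jh_j,\qquad h_j=B_j^\dagger B_{j+1}+\mathrm{h.c.},
\ee
with arbitrary $t_j>0$. For uniform $t_j$ this is the spin-1 XY chain. Kitazawa, Hijii, and Nomura~\cite{khn} found its exact SU(2) symmetry and related it to the BKT point bounding the Haldane phase. The ordered string in that phase is the den Nijs-Rommelse string~\cite{dnr}. Our argument thus predicts that this string is proportional to the pair correlation.

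Define $\sigma_j=n_j-1$, $W_j=\prod_{l<j}(-1)^{\sigma_l}$, and $T_j^+=(B_j^\dagger)^2$. The SU(2) generators of Ref.~\cite{khn} are
\be
Q^+=\sum_jW_jT^+_j,\qquad Q^z=\tfrac12\sum_j\sigma_j .
\ee
To verify $[Q^+,h_j]=0$, label the two sites by $\sigma$. Then $h_j$ exchanges $|0,\pm\rangle$ with $|\pm,0\rangle$ and couples $|0,0\rangle$ to $|+,-\rangle+|-,+\rangle$. The two-site operator $T_j^++(-1)^{\sigma_j}T_{j+1}^+$ commutes with the exchange and annihilates both coupled states. Its remaining matrix elements involve $|\pm,\pm\rangle$ and $|+,-\rangle-|-,+\rangle$, on which $h_j$ vanishes.

The state with one boson per site is a singlet. By the Perron-Frobenius theorem, the ground state at $N=L$ is unique and overlaps this state. It is therefore also a singlet.

Put $T_j^z=W_j\sigma_j/2$ and $T_j^-=(T_j^+)^\dagger$. Then $[Q^+,T_j^z]=-T_j^+$ and $[Q^+,T_j^-]=2T_j^z$. The singlet condition $\langle[Q^+,T_i^zT_j^-]\rangle=0$ yields, for $i<j$,
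\be
\langle(B_i^\dagger)^2B_j^2\rangle=-\frac12\Big\langle\sigma_i\prod_{i<l<j}(-1)^{\sigma_l}\,\sigma_j\Big\rangle .
\ee
The ratio is constant at every separation, for every $L$, and for every envelope. This is the lattice counterpart of Eq.~(\ref{eqn:su2}). In this model the lattice and the walls both respect the symmetry, so $\varepsilon=0$.

\section{Conclusions}
\label{sec:conclusion}

We derived the large-size behavior of ground-state estimates of the first Mott lobe tip. The depletion does not provide a convergent estimate through its steepest point, which recedes into the superfluid as $\ln^2L$. The local maximum remaining near the tip converges only as $1/\ln^2L$.

The ratio of pair and parity correlations is instead free of logarithmic corrections at the tip. Up to powers of $\ln L$, it locates the tip to $1/L$ in the ordinary open chain and to $1/L^2$ with smooth walls. The argument carries over to the lobe of filling $n_0$ on replacing $n_j-1$ by $n_j-n_0$. The rates assume the sine-Gordon description. We have not determined their prefactors, so the sizes at which they set in remain to be found numerically.

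\end{document}
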